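\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A Sharp Bound on the Baryon Number Carried by Valence Quarks from Day-One Observables at the Electron-Ion Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent {\bf Abstract:}
A comparison of mean transverse momenta in two rapidity regions has been proposed as a qualitative test of the baryon number carrier at the Electron-Ion Collider (EIC). We replace it with a quantitative test that is unaffected by radial flow. In a multi-source thermal model with integer baryon number and local, boost-invariant hadronization, each valence quark carries a mean baryon number $\beta$, and the remaining $1-3\beta$ sits at the junction. For scattering on a valence quark we prove that the anti-baryon multiplicity obeys $\bar N\ge\beta(1-\beta)[\alpha\Lambda\coth(\alpha\Lambda/2)-2]$, where $\Lambda$ is the available rapidity interval and $\alpha$ is the net-baryon rapidity slope. The bound holds at every $\Lambda$, allows any number of screening quarks, has a version at each rapidity, and is attained. The valence-quark value $\beta=1/3$ therefore requires a minimum anti-baryon yield. Yields and slopes borrowed from other reactions suggest that valence quarks carry less than half of the baryon number at hadronic energies of 10--20 GeV. The EIC can measure both inputs in one reaction.
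\end{abstract}

\maketitle

\section{Introduction}

Yields, rapidity distributions, and transverse momentum ($p_T$) spectra of identified hadrons are among the first results from any new collider. They need little luminosity, and they record how the conserved charges of the beam are shared among the produced particles. Baryon number is of special interest, because its carrier in the nucleon is still debated.

In the valence-quark scenario, each of the three quarks takes one third of the baryon number to its own final rapidity, as assumed in saturation calculations of stopping~\cite{MTW,GMS}. In the junction scenario, the whole unit follows the point where three color flux tubes meet~\cite{Artru,RV,Kharzeev}. The STAR Collaboration found more baryon than charge transport in isobar collisions. It also reported net-proton yields falling as $e^{-\alpha\Delta y}$ with the distance $\Delta y$ from the beam, where $\alpha=0.64\pm0.05$ in Au-Au and $1.04\pm0.22$ in $\gamma$-Au collisions~\cite{STAR}. A tuned generator with junctions describes the isobar data~\cite{Pandav}. However, valence-quark scattering also gives the Au-Au slope~\cite{GMS}, and baryon-to-charge ratios depend on how each flavor is stopped~\cite{LinRoss}. Proposals for the Electron-Ion Collider (EIC) rely on Regge intercepts~\cite{FKL} or on generator comparisons~\cite{Magdy}.

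Duan, Liu, and Olimov~\cite{DLO} suggested a simpler test within the multi-source thermal model. They associate valence quarks with a mean $p_T$ that is larger at central than at backward rapidity, and junctions with the opposite ordering. On this basis they provisionally favor valence quarks at GeV energies. As they point out, the test is qualitative and needs similar radial flow in the two regions.

A related question is how much baryon number a quark jet retains. Farrar and Rosner showed that the mean charges of a jet need not equal those of its parent quark~\cite{FR}; see also Ref.~\cite{FF}. The corresponding sum rules for fragmentation functions remain under discussion~\cite{CR,KT}. Closest to the present work, Ke {\it et al.}~\cite{Ke} conjectured that a jet is screened mainly by a single quark, with a diquark correction. They concluded that its baryon number should be near the diquark-to-quark ratio, well below $1/3$. Pratt~\cite{Pratt} connected baryon transport with baryon--anti-baryon correlations in a flux-tube model. To our knowledge, no sharp inequality has been given that limits the baryon number of a quark by single-particle data.

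In this article we derive such an inequality. We first impose integer baryon number on the multi-source thermal model, which makes the two scenarios special values of one parameter. We then find the exact minimum of the anti-baryon rapidity distribution at a given value of that parameter. Finally, we discuss the consequences for the EIC and the limits of the assumptions.

\section{Quark and junction components of net-baryon distribution}

Let the emission sources fill the rapidity interval $0\le y\le\Lambda$, with the target at $y=0$. After the collision the valence quarks have rapidities $y_1\le y_2\le y_3$. Denote by $q(y)$ the number of them forward of $y$, and by $n(y)$ the net baryon number of the sources forward of $y$. In each event $n(y)$ is an integer. It falls by one at a baryon, rises by one at an anti-baryon, and satisfies $n(0)=1$ and $n(\Lambda)=0$. The difference
\begin{align}
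k(y)=3n(y)-q(y)
\end{align}
is the net number of quarks that hadronization has moved forward across $y$.

A given sequence of $M$ baryons and anti-baryons at source rapidities $Y_1<\dots<Y_M$ is assigned the weight
\begin{align}
\label{weight}
z^M\,dY_1\cdots dY_M\,\exp\left[-\int_0^\Lambda U\big(k(y)\big)\,dy\right],
\end{align}
normalized at fixed $y_1,y_2,y_3$. Here $z>0$ is the Boltzmann one-particle partition function per unit rapidity, summed over baryon species. A uniform chemical potential cancels because the total baryon number is fixed. Equation~\ref{weight} is a gas in rapidity of the Feynman--Wilson type, an analogy applied to junctions in Ref.~\cite{FKRV}. For quadratic $U$ it is the one-dimensional Coulomb gas~\cite{EL}.

The unknown function $U$ is the cost per unit rapidity of exchanging quarks between sources. We assume only that $U(k)=U(-k)$, as charge conjugation requires, and that $U$ does not decrease with $|k|$. We take $U$ finite for $|k|\le K$ and infinite beyond, where $K\ge2$ is arbitrary. None of the bounds depends on $K$.

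Each source then emits its particle with a kinetic temperature and a transverse flow that may depend on rapidity, and resonances decay. The emission law is the same for baryons and anti-baryons. It displaces the particles in rapidity without changing their numbers.

Our main case is deep inelastic scattering on a valence quark, with the two spectators at the target end and the struck quark at the forward end. Then $q=1$ throughout the interval. On the allowed integers $n$, those with $|3n-1|\le K$, define the symmetric tridiagonal matrix
\begin{align}
H_{nn}=U_n\equiv U(3n-1),\qquad H_{n,n\pm1}=-z .
\end{align}
Expanding in $z$ shows that $(e^{-tH})_{mn}$ is the total weight for going from $m$ to $n$ over a rapidity length $t$. The eigenvalues $E_0<E_1<\cdots$ of $H$ are simple, and the normalized lowest eigenvector $\psi_n$ is positive. We set $\psi_n=0$ outside the allowed range and define
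\begin{align}
\label{defs}
\pi_n=\psi_n^2,\qquad c_n=z\psi_n\psi_{n+1},\qquad \beta=\sum_n n\pi_n,\qquad \lambda_j=E_j-E_0,\qquad \alpha=\lambda_1 .
\end{align}
Let $g_j(n)$ be the $j$-th normalized eigenvector divided by $\psi_n$. These functions are orthonormal in the product $\langle u,v\rangle=\sum_n\pi_nu_nv_n$, and
\begin{align}
\label{kernel}
p_t(m,n)\equiv\frac{e^{E_0t}(e^{-tH})_{mn}}{\psi_m\psi_n}=1+\sum_{j\ge1}e^{-\lambda_jt}g_j(m)g_j(n)
\end{align}
is symmetric and positive for $t>0$. The mean $F(y)$ of $n(y)$ and the rapidity density $\bar\rho(y)$ of anti-baryon sources are
\begin{align}
\label{flux}
F(y)&=\frac{1}{p_\Lambda(1,0)}\sum_n n\,\pi_n\,p_y(1,n)\,p_{\Lambda-y}(n,0),\\
\label{anti}
\bar\rho(y)&=\frac{1}{p_\Lambda(1,0)}\sum_n c_n\,p_y(1,n)\,p_{\Lambda-y}(n+1,0).
\end{align}
The net-baryon density is $\rho_{\rm net}=-dF/dy$.

To interpret $\beta$, consider three widely separated valence quarks. Deep inside $(y_2,y_3)$ the mean of $n$ tends to $\beta$. This is so whatever happens outside that interval, because the weights entering from either side are non-negative and therefore overlap with $\psi$. Inside $(y_1,y_2)$ one has $q=2$. The substitution $n\to1-n$ turns $U(3n-2)$ into $U(3n-1)$, so the mean there is $1-\beta$. Thus $F$ takes the successive values $1$, $1-\beta$, $\beta$, and $0$. On scales large compared with $1/\alpha$,
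\begin{align}
\label{decomp}
\rho_{\rm net}(y)=\beta\sum_{i=1}^3\delta(y-y_i)+(1-3\beta)\,\delta(y-y_2).
\end{align}
The median $y_2$ minimizes $\sum_i|y-y_i|$, so it is the junction of the shortest Y-shaped network joining the quarks in rapidity. The fraction of baryon number carried by valence quarks is therefore $f=3\beta$. The valence-quark scenario is $f=1$ and the pure junction scenario is $f=0$.

To interpret $\alpha$, we use the standard correspondence between tridiagonal matrices and birth-and-death processes~\cite{KM}. Put $a_n=z\psi_{n+1}/\psi_n$ and $b_n=z\psi_{n-1}/\psi_n$. Within the allowed range,
\begin{align}
\label{rates}
a_n+b_n=U_n-E_0,\qquad a_nb_{n+1}=z^2 .
\end{align}
With $\nabla u_n=u_{n+1}-u_n$, the operator $L=-\psi^{-1}(H-E_0)\psi$ satisfies
\begin{align}
\label{gen}
(Lu)_n=a_n\nabla u_n-b_n\nabla u_{n-1},\qquad
\langle u,-Lv\rangle=\sum_nc_n\nabla u_n\nabla v_n .
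\end{align}
Moreover, $Lg_j=-\lambda_jg_j$ and $(e^{tL}u)_m=\sum_n\pi_np_t(m,n)u_n$. Taking a difference gives
\begin{align}
\label{grad}
\nabla(Lu)_n=a_{n+1}\nabla u_{n+1}+b_n\nabla u_{n-1}-(a_n+b_{n+1})\nabla u_n .
\end{align}
The tridiagonal matrix on the right has positive entries next to the diagonal. Its eigenvectors are the $\nabla g_j$ with $j\ge1$, so its largest eigenvalue is $-\alpha$. By the Perron--Frobenius theorem $\nabla g_1$ has a fixed sign, and we may take $g_1$ strictly increasing. Equations~\ref{kernel} and~\ref{flux} then give, for $\Lambda\to\infty$,
\begin{align}
\label{slope}
\rho_{\rm net}(\Lambda/2)=\alpha\,\langle n,g_1\rangle\,[g_1(1)-g_1(0)]\,e^{-\alpha\Lambda/2}\,[1+o(1)] .
\end{align}
The coefficient is strictly positive, since $\langle n,g_1\rangle$ is the covariance of two strictly increasing functions. Hence $\alpha$ is the slope obtained from an energy scan of the mid-rapidity net-baryon yield, the method used for Au-Au collisions in Ref.~\cite{STAR}.

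Thermal emission of a massive particle adds a symmetric rapidity shift $\delta$ whose tails fall faster than any exponential. For an emission law that is boost invariant around mid-rapidity, this multiplies Equation~\ref{slope} by the mean of $\cosh\alpha\delta$ and leaves the exponent unchanged.

\section{Rapidity distribution of anti-baryons}

Our main result is that, for every admissible $U$, every $z$, every $\Lambda$, and $0<y<\Lambda$,
\begin{align}
\label{main}
\bar\rho(y)\ \ge\ \alpha\,\beta(1-\beta)\,\frac{(1-e^{-\alpha y})(1-e^{-\alpha(\Lambda-y)})}{1-e^{-\alpha\Lambda}},
\qquad 0\le\beta\le\frac12 .
\end{align}
Integration over $y$ bounds the mean anti-baryon multiplicity:
\begin{align}
\label{total}
\bar N\ \ge\ \beta(1-\beta)\,G(\alpha\Lambda),\qquad G(x)=x\coth\frac x2-2 .
\end{align}
Equation~\ref{main} applies to observed rapidities once its right side is folded with the emission law. Equation~\ref{total} needs no folding.

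The physical reason is simple. An integer $n(y)$ with a fractional mean must fluctuate. It loses memory of its value over a distance $1/\alpha$, so it must change repeatedly, and each upward change is an anti-baryon. The proof has four steps.

{\it First, we order the probabilities $\pi_n$.} By Equation~\ref{rates},
\begin{align}
\label{cf}
a_{n-1}=\frac{z^2}{U_n-E_0-a_n},\qquad b_{n+1}=\frac{z^2}{U_n-E_0-b_n},
\end{align}
with positive denominators. At the top of the allowed range $a_n=0$, and at the bottom $b_n=0$. The assumptions on $U$ give $U_m\le U_{-m}\le U_{m+1}$ for $m\ge0$. Applying Equation~\ref{cf} inductively from the ends of the range inward, we obtain
\begin{align}
\label{order}
a_m\ge b_{-m},\qquad b_{-m}\ge a_{m+1}\qquad(m\ge0),
\end{align}
whenever the sites involved are allowed.

The first inequality implies $\psi_m\ge\psi_{-m}$. The second gives $b_1-a_0=(U_1-U_0)+(b_0-a_1)\ge0$, which means $\psi_0\ge\psi_1$, and then also $\psi_{-m}\ge\psi_{m+1}$. Therefore $\pi_0\ge\pi_1\ge\pi_{-1}\ge\pi_2\ge\cdots$. Let $P=\sum_{n\ge1}\pi_n$. Since $\beta=\sum_{m\ge1}m(\pi_m-\pi_{-m})$ and $P-\beta=\sum_{m\ge1}m(\pi_{-m}-\pi_{m+1})$, we find
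\begin{align}
\label{betaP}
0\le\beta\le P\le\tfrac12 .
\end{align}

{\it Second, we bound the propagator.} Writing $\gamma_t=p_t(0,1)$, we claim that
\begin{align}
\label{mono}
p_t(0,n)\le\gamma_t\quad(n\ge1),\qquad p_t(1,n)\le\gamma_t\quad(n\le0).
\end{align}
The function $u_n=p_t(0,n)$ solves $\partial_tu=Lu$. Define $v_m=u_m-u_{m+1}$ for $m\ge0$ and $h_m=u_{-m}-u_m$ for $m\ge1$. Equations~\ref{gen} and~\ref{grad} give
\begin{align}
\partial_tv_m&=a_{m+1}v_{m+1}+b_mv_{m-1}-(a_m+b_{m+1})v_m,\nonumber\\
\partial_th_m&=b_{-m}(h_{m+1}-h_m)+a_{-m}(h_{m-1}-h_m)+(a_m-b_{-m})v_m+(a_{-m}-b_m)v_{m-1},
\end{align}
where $h_0=0$ and $v_{-1}=h_1-v_0$. Any variable that refers to a forbidden site has zero coefficient.

By Equation~\ref{order}, $a_m\ge b_{-m}$ and $a_{-m}=z^2/b_{1-m}\ge z^2/a_{m-1}=b_m$. All off-diagonal coefficients of this closed linear system are thus non-negative, so its matrix exponential has non-negative entries. At $t=0$, $v_0=1/\pi_0$ and the other unknowns vanish. Hence $v_m\ge0$ for all $m\ge0$ and all $t$, which proves the first claim.

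This argument used only $U_m\le U_{-m}$. The same property holds after relabeling $n\to1-n$, because $U_{1-m}\le U_{1+m}$. This proves the second claim.

{\it Third, we bring in the slope.} By Equation~\ref{gen}, the vectors $\sqrt{c_n/\lambda_j}\,\nabla g_j(n)$ with $j\ge1$ are orthonormal. Their number equals the number of links $(n,n+1)$, so they are complete. The non-negative numbers $w_j=c_0[\nabla g_j(0)]^2/\lambda_j$ therefore sum to one.

Let $\theta_n=1$ for $n\ge1$ and $\theta_n=0$ otherwise. Equation~\ref{gen} gives $\langle\theta,g_j\rangle=c_0\nabla g_j(0)/\lambda_j$. Expanding $\theta$ in the $g_j$, we obtain
\begin{align}
\label{gap}
P(1-P)=c_0\sum_{j\ge1}\frac{w_j}{\lambda_j}\le\frac{c_0}{\alpha},\qquad
d_t\equiv(e^{tL}\theta)_1-(e^{tL}\theta)_0=\sum_{j\ge1}w_je^{-\lambda_jt}\le e^{-\alpha t}.
\end{align}
Together with Equation~\ref{betaP}, the first relation yields $c_0\ge\alpha\beta(1-\beta)$.

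{\it Fourth, we combine the estimates.} Equation~\ref{mono} implies
\begin{align}
X_t\equiv\sum_{n\ge1}\pi_np_t(0,n)\le P\gamma_t,\qquad
Z_t\equiv\sum_{n\le0}\pi_np_t(1,n)\le(1-P)\gamma_t .
\end{align}
Since $d_t=1-X_t-Z_t$, it follows that
\begin{align}
\label{gamma}
\gamma_t\ge1-d_t\ge1-e^{-\alpha t}.
\end{align}
Now split the composition law $\gamma_{s+t}=\sum_n\pi_np_s(1,n)p_t(n,0)$ into $n\ge1$ and $n\le0$, and apply Equation~\ref{mono} to each part:
\begin{align}
\gamma_{s+t}\le\gamma_t(1-Z_s)+\gamma_s(1-X_t)
=\gamma_t(d_s+X_s)+\gamma_s(d_t+Z_t)
\le\gamma_td_s+\gamma_sd_t+\gamma_s\gamma_t .
\end{align}
Dividing by $\gamma_s\gamma_t$ and using Equations~\ref{gap} and~\ref{gamma},
\begin{align}
\label{ratio}
\frac{\gamma_{s+t}}{\gamma_s\gamma_t}\le1+\frac1{e^{\alpha s}-1}+\frac1{e^{\alpha t}-1}
=\frac{1-e^{-\alpha(s+t)}}{(1-e^{-\alpha s})(1-e^{-\alpha t})}.
\end{align}
Every term in Equation~\ref{anti} is non-negative, and the term $n=0$ equals $c_0\gamma_y\gamma_{\Lambda-y}/\gamma_\Lambda$. Inserting Equation~\ref{ratio} and the bound on $c_0$ completes the proof of Equation~\ref{main}.

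The bound cannot be improved. For any $\alpha>0$ and $0<\beta\le1/2$, choose
\begin{align}
K=2,\qquad z=\alpha\sqrt{\beta(1-\beta)},\qquad U(2)-U(1)=\alpha(1-2\beta).
\end{align}
Only $n=0$ and $n=1$ are then allowed, which corresponds to single-quark and diquark exchange. The $2\times2$ matrix $H$ has gap $\alpha$, with $\pi_1=\beta$, $c_0=\alpha\beta(1-\beta)$, and $\gamma_t=1-e^{-\alpha t}$. Equation~\ref{main} is then an equality for all $y$ and $\Lambda$. The net-baryon distribution of this extremal model is
\begin{align}
\label{net}
\rho_{\rm net}(y)=\frac{\alpha}{1-e^{-\alpha\Lambda}}\left[(1-\beta)e^{-\alpha y}+\beta e^{-\alpha(\Lambda-y)}\right].
\end{align}
These two exchanges correspond to the screening configurations kept in Ref.~\cite{Ke}. Equation~\ref{main} shows that exchanging more quarks can never lower the anti-baryon yield at fixed $\alpha$ and $\beta$, so their dominance need not be assumed.

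The same estimates apply to $e^+e^-\to q\bar q$, where $q=1$ between the jets and $n(0)=n(\Lambda)=0$. The term $n=0$ of the anti-baryon density becomes $c_0p_y(0,0)\gamma_{\Lambda-y}/p_\Lambda(0,0)$. Equation~\ref{kernel} shows that $p_t(0,0)$ decreases with $t$. Using Equation~\ref{gamma} and integrating, we obtain
\begin{align}
\label{ee}
\bar N_{e^+e^-}\ \ge\ \beta(1-\beta)\left(\alpha\Lambda-1+e^{-\alpha\Lambda}\right).
\end{align}

\section{Discussion on how much baryon number the valence quarks carry}

Because $\beta\le1/2$, Equation~\ref{total} can be inverted whenever $4\bar N<G(\alpha\Lambda)$:
\begin{align}
\label{fbound}
f\ \le\ \frac32\left[1-\sqrt{1-\frac{4\bar N}{G(\alpha\Lambda)}}\,\right].
\end{align}
In particular, the valence-quark scenario is excluded for every $U$ and $z$ if
\begin{align}
\label{thr}
\bar N<\tfrac29\,G(\alpha\Lambda).
\end{align}
For a long interval, Equation~\ref{main} gives the local form of this condition, $\bar\rho(\Lambda/2)<2\alpha/9$, which involves only central rapidities.

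At the EIC one would select $ep$ events at large Bjorken $x$, so that a valence quark is struck. The dependence of the central net-baryon density on the hadronic energy $W$ gives $\alpha$, and the anti-baryon yield then limits $f$. Table I lists the thresholds for $\Lambda=2\ln(W/m_p)$, where $m_p$ is the proton mass. It uses the two STAR slopes and the smallest Regge value quoted in Ref.~\cite{STAR}. A larger slope raises the threshold.

\begin{table}[htb]
\caption{Smallest anti-baryon multiplicity compatible with $f=1$, from Equation~\ref{thr}.}
\begin{tabular}{ccccc}
\hline
$W$ (GeV) & $\Lambda$ & $\alpha=0.42$ & $\alpha=0.64$ & $\alpha=1.04$\\
\hline
17.2 & 5.82 & 0.20 & 0.42 & 0.91\\
62.4 & 8.40 & 0.39 & 0.76 & 1.50\\
100 & 9.34 & 0.46 & 0.89 & 1.71\\
\hline
\end{tabular}
\end{table}

Existing data indicate what to expect. In $pp$ collisions at 17.3 GeV the measured anti-proton multiplicity is $0.0402\pm0.0033$, and a thermal fit gives about $0.017$ anti-hyperons~\cite{VBG}. Allowing 1.5 anti-neutrons per anti-proton gives $\bar N\approx0.12$. If $ep$ scattering at the same $W$ has a similar yield, Equation~\ref{fbound} gives $f\lesssim0.20$ for $\alpha=0.64$ and $f\lesssim0.09$ for $\alpha=1.04$.

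In $e^+e^-$ annihilation at 10.54 GeV there are about 0.27 protons plus anti-protons per event, including weak decays~\cite{BaBar}. Assuming equally many neutrons and anti-neutrons gives $\bar N\approx0.27$. With $\Lambda=4.84$, Equation~\ref{ee} gives $f\lesssim0.44$ and $f\lesssim0.22$ for the same two slopes.

These estimates point against the preference for valence quarks at GeV energies in Ref.~\cite{DLO}, but they are not an experimental exclusion. They combine yields and slopes from different reactions, and the $e^+e^-$ sample contains charm events. For $\alpha=0.42$ the $e^+e^-$ yield is compatible with $f=1$.

The model also shows why the ordering of mean $p_T$ cannot replace this test. The fraction $f$ is fixed by Equation~\ref{weight}, in which transverse flow does not appear. For any $f$, enough flow in the central sources makes the central mean $p_T$ the larger one, and enough flow in the backward sources reverses the order. Neither change affects Equation~\ref{total}.

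\section{Discussion on the scope of the physical picture}

The essential assumption is that hadronization is local and has the same $z$ and $U$ along the interval. Some assumption of this kind is unavoidable. A nonlocal rule could place the single baryon on the struck quark in one third of the events and produce no anti-baryons at all. Our result is exact for Equation~\ref{weight}, which we have not derived from quantum chromodynamics.

Energy-momentum conservation enters only through $\Lambda$, and this matters at low $W$. Shortening $\Lambda$ by two units changes the first row of Table I to 0.09, 0.20, and 0.47. The test is therefore best made at the higher EIC energies, where the corrections to Equation~\ref{slope} are also smaller. Anti-baryon absorption is not included, which favors protons and light nuclei as targets.

The long-interval bound survives when flavors are resolved and the spectators are moved from the end point. Let $U$ depend on $(k_u,k_d,k_s)$, restricted to a finite set that is connected by hadron emission. Let each hadron shift this vector by its quark content, with equal activities for particles and antiparticles. Then $H$ is still symmetric, and its lowest eigenvector is positive. Mesons leave $n$ unchanged, while baryons and anti-baryons change it by one and are equally frequent deep inside the interval. Hence, there,
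\begin{align}
\label{plateau}
\bar\rho=\langle n,-Ln\rangle=\sum_{j\ge1}\lambda_j\langle n,g_j\rangle^2\ \ge\ \alpha'\,{\rm Var}(n)\ \ge\ \alpha'\beta(1-\beta),
\end{align}
where $\alpha'$ is the smallest $\lambda_j$ that contributes to the sum. The first inequality is the single-mode argument of Feynman~\cite{Feynman}. The second follows from $n(n-1)\ge0$, as in Yamada's condition on number fluctuations~\cite{Yamada}. In this wider class $\alpha'$ is the net-baryon slope provided that the amplitude of that mode does not vanish accidentally. We have proved this non-vanishing, and the finite-$\Lambda$ bound, only in the flavor-summed geometry of Section II.

The flavored model also offers a cross-check, based on the familiar retention of isospin in quark jets~\cite{FF,Ke}. If $U$ and the activities are symmetric under $u\leftrightarrow d$, so is the unique lowest eigenvector, and $k_u-k_d$ has zero mean. A struck $u$ or $d$ quark then brings baryon number $\beta$ and isospin $I_3=\pm1/2$ into the forward hemisphere, and antiquarks bring the opposite values. On an isoscalar target with $s=\bar s$, the net $u$ and $d$ contributions have weights $4:1$ at leading order. For a long interval the mean forward charges therefore obey
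\begin{align}
\frac{B_{\rm fwd}}{I_{3,\rm fwd}}=\frac{5\beta}{3/2}=\frac{10}{9}\,f ,
\end{align}
in which the parton distributions cancel. This ratio requires the neutral hadrons to be measured or inferred.

The bound does not forbid valence-quark counting in dense systems. For example, take $U(k)=2ze^{-1/(4\sigma^2)}\cosh[k/(6\sigma^2)]$ with $K\to\infty$. Substitution shows that $\pi_n\propto\exp[-(n-1/3)^2/(2\sigma^2)]$. Then $\beta\to0$ for small $\sigma$, while Poisson summation gives $\beta\simeq1/3-2\sqrt3\,\pi\sigma^2e^{-2\pi^2\sigma^2}$ for large $\sigma$. In this family the junction scenario holds when the fluctuations of $n$ are small, and the valence-quark scenario emerges when they are large.

Finally, $f<1$ means that baryon number does not follow individual quarks in equal thirds. It does not show that the junction can leave both spectators, which is the mechanism of Refs.~\cite{Kharzeev,FKL}. String models that keep most of the baryon number on a diquark also have small $f$, although Ref.~\cite{STAR} classes them as valence-quark models.

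\section{Summary}

In a multi-source thermal model with integer baryon number, valence quarks carry a fraction $f=3\beta$ of the baryon number and the junction carries the rest. We have found the exact minimum of the anti-baryon rapidity distribution at fixed $\beta$, slope $\alpha$, and interval $\Lambda$, over all even exchange costs that do not decrease with the number of exchanged quarks. The minimum is reached with single-quark and diquark exchange alone.

This result converts two day-one observables, the anti-baryon yield and the net-baryon slope, into an optimal upper limit on $f$ that does not involve the kinetic temperature or radial flow. Data from other reactions suggest a limit well below one at GeV energies. Measuring both observables in large-$x$ scattering at the EIC would test that indication directly.
\\
\\
{\bf Data Availability Statement}
\\
No new data or simulations were produced. All numbers follow from the formulas above and the cited publications.

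\end{document}
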